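\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\Conf{\mathsf{Conf}}
\def\Heis{\mathsf{Heis}}
\def\Ein{\mathsf{Ein}}
\def\CO{\mathsf{CO}}
\def\vol{\mathrm{vol}}

\begin{document}

\title[Conformal distortion and Lichnerowicz conjecture]{Conformal distortion of compact Lorentzian manifolds, and the locally homogeneous Lichnerowicz conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the first part, we consider smooth compact Lorentzian manifolds with no conformally flat open subset. We show that a conformal vector field which is timelike at one point is non-essential, and that every conformal transformation has arbitrarily small distortion for suitable metrics in the conformal class. In the second part, we prove the Lorentzian Lichnerowicz conjecture for all compact locally conformally homogeneous manifolds, with no completeness assumption. We also show that the conjecture fails for metrics of class $C^{1,1/3}$.
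\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A diffeomorphism $f$ of a pseudo-Riemannian manifold $(M,g)$ is conformal if $f^*g=e^{2\sigma_f}g$ for some function $\sigma_f$, called the \textbf{distortion} of $f$. These diffeomorphisms form the group $\Conf(M,g)$. A subgroup is \textbf{essential} if it preserves no metric in the conformal class $[g]$, and a conformal vector field is essential if its flow is. Manifolds are connected, without boundary, and of dimension $n+2\geq 3$. Metrics are $C^\infty$ unless stated otherwise.

\subsection{On the Lichnerowicz conjecture}
By a theorem of Ferrand and Obata \cite{Fe,Ob}, a compact Riemannian manifold with essential conformal group is conformal to the round sphere. The Lorentzian Lichnerowicz conjecture, which goes back to \cite{DG}, predicts that a compact Lorentzian manifold with essential conformal group is conformally flat. Frances \cite{Fr2} disproved the corresponding statement in all higher signatures.

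Several cases are known for real-analytic metrics. Melnick and Pecastaing \cite{MP} treated manifolds with finite fundamental group. Frances and Melnick \cite{FM} treated the identity component of the conformal group in dimension $3$. Dumitrescu, Frances, Melnick, Pecastaing and Zeghib \cite{DFMPZ} proved that if $M$ is not conformally flat, each conformal vector field is Killing near each point, for a local metric in the conformal class.

\subsection{The locally homogeneous case}
We say that $M$ is \emph{locally conformally homogeneous} if its local conformal maps act transitively. Alekseevsky and Galaev \cite{AG} showed that a $1$-connected manifold with a transitive essential conformal group is conformally flat or conformal to a homogeneous plane wave. Mehidi \cite[Theorem 1.3]{Me} studied the compact conformal quotients $\Gamma\backslash X$ of such plane waves $X$ and showed that they are non-essential. This proves the conjecture for compact quotients of conformally homogeneous spaces. Leistner, Mehidi and Zeghib \cite{LMZ} then extended the classification of \cite{AG} to the locally homogeneous setting. These works leave open the \emph{incomplete} compact manifolds modeled on a plane wave, that is, those which are not quotients of the whole model. We remove the completeness assumption.

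\begin{theorem}\label{thm:hom}
Let $(M,g)$ be a compact, locally conformally homogeneous Lorentzian manifold. If $\Conf(M,g)$ is essential, then $(M,g)$ is conformally flat.
\end{theorem}

Given \cite{LMZ}, this follows from the next result. It settles the essentiality question of \cite[Problem 1.5]{Me}, and it does not require homogeneity.

\begin{theorem}\label{thm:pw}
Let $(M,g)$ be a compact Lorentzian manifold whose Weyl tensor vanishes nowhere, and in which every point has a neighborhood conformal to an open subset of a plane wave. Then $\Conf(M,g)$ is non-essential.
\end{theorem}

\subsection{Beyond local homogeneity}
We say that $M$ is \emph{nowhere conformally flat} if no non-empty open subset of $M$ is conformally flat. For an analytic metric, this just means that $M$ is not conformally flat. A sequence in $\Conf(M,g)$ is \emph{divergent} if it leaves every compact subset. The proof of Theorem \ref{thm:pw} uses the first item of the following general result, in which norms refer to any Riemannian metric.

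\begin{theorem}\label{thm:gen}
Let $(M,g)$ be a compact, nowhere conformally flat Lorentzian manifold.
\begin{enumerate}
\item For every divergent sequence $(f_k)$ in $\Conf(M,g)$, we have $\min_{x\in M}|d_xf_k|\to\infty$.
\item If a conformal vector field is timelike at some point, its stabilizer in $\Conf(M,g)$ is compact. In particular, the vector field is non-essential.
\item For every $f\in\Conf(M,g)$ and every $f$-invariant probability measure $m$, we have $\int\sigma_f\,dm=0$. Consequently, for every $\varepsilon>0$ there is a metric in $[g]$ for which the distortion of $f$ is everywhere smaller than $\varepsilon$ in absolute value.
\end{enumerate}
\end{theorem}

For analytic metrics, item (2) proves the vector field version of the conjecture \cite[Conjecture 2]{DFMPZ}, in all dimensions, for the fields that are timelike somewhere. A main result of \cite{DFMPZ} is that, for an analytic metric which is not conformally flat, a conformal vector field has no distortion at its zeros. Item (3) extends this to smooth metrics, to arbitrary conformal transformations, and to all invariant measures.

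The proofs borrow three ideas. The first is the study, through the Cartan connection, of sequences of conformal maps that converge to a degenerate map, due to Frances \cite{Fr1}. The second is Zeghib's approximately stable distribution for sequences of isometries \cite{Ze}. The third is the rescaling of holonomy elements by dilations, as in \cite{Fried} and \cite{Me}.

\medskip
\noindent\textbf{What remains open.} We do not prove the full conjecture. For a single transformation $f$ of an analytic manifold, the gap is as follows: we show that $\sigma_f$ is a uniform limit of coboundaries, while the conjecture asks that it be a smooth coboundary. Any proof has to use some regularity of the metric. Indeed, Example \ref{ex} is a nowhere conformally flat metric of class $C^{1,1/3}$ on the $3$-torus with an essential conformal transformation.

\subsection*{Organization of the paper}
Section 2 collects background on conformal maps and plane waves. Section 3 contains the proof of Theorem \ref{thm:gen} and the example. Theorems \ref{thm:pw} and \ref{thm:hom} are proved in Section 4.

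\section{Preliminaries}

Let $(M,g)$ be a compact Lorentzian manifold, and $G:=\Conf(M,g)$. The letters $c,C$ denote positive constants, which may change from line to line.

\subsection{Adapted frames}
Fix a timelike line field. Reversing the sign of $g$ along it gives a Riemannian metric $\langle\cdot,\cdot\rangle$, to which all norms, lengths and balls refer. The symbols $\perp$ and $\sharp$ refer to $g$, and $Q(z):=g(z,z)$. Note that $|\xi^\sharp|=|\xi|$ for any covector $\xi$.

A \emph{null frame} is a basis $(e_+,e_1,\dots,e_n,e_-)$ whose only non-zero products are $g(e_+,e_-)=g(e_i,e_i)=1$. It is \emph{adapted} if $e_+-e_-$ lies in the chosen timelike line. Adapted frames are orthonormal for $\langle\cdot,\cdot\rangle$.

Given $f\in G$ and $x\in M$, we write
$$A:=d_xf,\qquad \xi:=d_x\sigma_f,\qquad \lambda:=e^{\sigma_f(x)}.$$
By the Cartan decomposition of the Lorentz group, there are adapted frames at $x$ and $f(x)$ such that
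\begin{equation}\label{KAK}
Ae_+=\tau e_+',\qquad Ae_i=\lambda e_i',\qquad Ae_-=\nu e_-',
\end{equation}
where $\tau=\lambda\mu$ and $\nu=\lambda/\mu$ for some $\mu\geq1$. Thus $|A|=\tau$ and $|A^{-1}|=1/\nu$. For a sequence $(f_k)$, these quantities carry an index $k$, and $\sigma_k:=\sigma_{f_k}$.

The differential of $\sigma_{f^{-1}}$ at $f(x)$ is $\xi'=-\xi\circ A^{-1}$. Since $\xi'^\sharp=-\lambda^{-2}A\xi^\sharp$, we have
\begin{equation}\label{inverse}
|\xi'|/|A^{-1}|=|A\xi^\sharp|/|A|.
\end{equation}

\subsection{Conformal curvature}\label{ss:curv}
If $n\geq2$, let $W$ be the Weyl tensor of type $(0,4)$, and $N:=2$. If $n=1$, let $W$ be the Cotton tensor of type $(0,3)$, and $N:=3$. An open set is conformally flat if and only if $W$ vanishes on it.

The \emph{weight} of a component of a tensor in a null frame is the number of its arguments equal to $e_+$, minus the number equal to $e_-$. The weights of $W$ lie between $-2$ and $2$. In the frames (\ref{KAK}), conformal invariance gives, for a component of weight $b$,
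\begin{equation}\label{weights}
W_x(e_\alpha,e_\beta,\dots)=\lambda^N\mu^b\,W_{f(x)}(e'_\alpha,e'_\beta,\dots).
\end{equation}

We say that $W$ is \emph{aligned} with a null line $L$ if its components of negative weight vanish in a null frame with $e_-\in L$. Two such frames differ by a boost, a rotation of the $e_i$, and a unipotent map which only adds to each component some components of lower weight. So alignment does not depend on the frame. When it holds, the Euclidean norm of the components of weight $0$ does not depend on the frame either.

\subsection{Rigidity of conformal maps}\label{ss:rigid}
Let $\nabla$ be the Levi-Civita connection of $g$, and $P$ its Schouten tensor. Set
$$K_\xi(w)z:=\xi(w)z+\xi(z)w-g(w,z)\xi^\sharp.$$
The formulas for a conformal change of metric give $f^*\nabla=\nabla+K_\xi$, and
\begin{equation}\label{ODE}
\nabla_wA=A\,K_\xi(w),\qquad \nabla\xi=\xi\otimes\xi-\tfrac12Q(\xi^\sharp)g+P-P(A\cdot,A\cdot).
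\end{equation}

\begin{lemma}\label{lem:rigid}
For every $C$, there is $r>0$ such that the following holds whenever $f\in G$ satisfies $|df|+|d\sigma_f|\leq C$ at a point $x$.
\begin{enumerate}
\item On $B(x,r)$, we have $|df|\leq2|d_xf|$, and $df$, $d\sigma_f$ and their derivatives of any given order are bounded in terms of $C$.
\item If moreover $\sigma_f(x)\geq-C$, then $f$ lies in a compact subset of $G$ depending only on $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a unit speed path from $x$, (\ref{ODE}) is an ordinary differential equation for $(A,\xi)$, whose right-hand side is $O(1+|A|^2+|\xi|^2)$. Moreover, $\log|A|$ varies at rate $O(1+|A|+|\xi|)$. This gives the bounds on $A$ and $\xi$, and the higher derivatives are bounded by differentiating (\ref{ODE}). For (2), recall that $G$ acts properly on the Cartan bundle, which is the bundle of second order conformal frames \cite[Chapters I and IV]{Ko}. The assumptions bound $A$, $A^{-1}$ and $\xi$, so $f$ sends a point of a fixed compact subset of this bundle into a fixed compact subset.
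\end{proof}

We also need developments of curves, for which we refer to \cite[Sections 1.5 and 1.6]{CS}. Let $\Ein_x\supset T_xM$ be the conformal compactification of $(T_xM,g_x)$. The normal Cartan connection induces a connection on the bundle with fibers $\Ein_x$, whose parallel transports are M\"obius maps. Every $f\in G$ lifts to an automorphism of this connection. On fibers, the lift is the M\"obius map $F_x:\Ein_x\to\Ein_{f(x)}$ given by
\begin{equation}\label{Mobius}
F_x(z)=\frac{Az-\frac12Q(z)A\xi^\sharp}{\Delta(z)},\qquad \Delta(z):=1-\xi(z)+\tfrac14Q(\xi^\sharp)Q(z).
\end{equation}
Its distortion is $\log(\lambda/|\Delta|)$. In particular, at $0$, its differential is $A$ and the differential of its distortion is $\xi$.

If $\gamma$ is a path from $x$ with parallel transport $\Pi_t$, its \emph{development} is the path $\bar\gamma(t):=\Pi_t^{-1}(0)$ in $\Ein_x$. If $\Pi'_t$ is the parallel transport along $f\circ\gamma$, then
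\begin{equation}\label{transport}
F_{\gamma(t)}=\Pi'_t\circ F_x\circ\Pi_t^{-1},
\end{equation}
so the development of $f\circ\gamma$ is $F_x\circ\bar\gamma$. A path is recovered from its development by solving a differential equation in the Cartan bundle. As $M$ is compact, this gives the following.

\begin{fact}\label{fact:dev}
There is $\varepsilon_0>0$ such that every path in $T_xM$ from $0$, of length at most $\varepsilon_0$, is the development of a unique path from $x$. The parallel transports along all these paths lie in a fixed compact set of M\"obius maps.
\end{fact}

\subsection{Plane waves}\label{ss:pw}
A plane wave is a metric
$$g_S=2\,du\,dv+x^\top S(u)x\,du^2+|dx|^2,\qquad (u,x,v)\in I\times\R^n\times\R,$$
where $S$ is a smooth family of symmetric matrices on an interval $I$. The form $du$ is parallel, with dual vector field $V=\partial_v$. The fields $\partial_i=\partial/\partial x^i$ induce a parallel frame of $V^\perp/\R V$. Up to symmetries and a global sign, the only non-zero curvature components are $R(\partial_u,\partial_i,\partial_u,\partial_j)=S_{ij}$. The Weyl tensor is given in the same way by the trace-free part $S^0$ of $S$.

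The Heisenberg group $\Heis$ acts by the isometries
$$(u,x,v)\mapsto\big(u,\;x+\beta(u),\;v+v_0-\beta'(u)\cdot(x+\tfrac12\beta(u))\big),\qquad \beta''=S\beta,\quad v_0\in\R.$$
They preserve the above frame of $V^\perp/\R V$. The action is simply transitive on the pairs formed by a point of a given level of $u$ and a null vector $Y$ at that point with $du(Y)=1$. The homotheties $\delta_s(u,x,v):=(u,sx,s^2v)$ normalize $\Heis$. We fix a proper continuous function $\|\cdot\|:\Heis\to[0,\infty)$, vanishing only at $1$, such that
$$\|hh'\|\leq\|h\|+\|h'\|,\qquad\|\delta_sh\delta_s^{-1}\|=s\|h\|.$$
For instance, one can take a Carnot--Carath\'eodory distance to the identity.

The parameter $u$ can be changed within the conformal class. For a positive function $a(u)$, the metric $a^2g_S$ is again a plane wave, in the coordinates
\begin{equation}\label{reparam}
\int a^2du,\qquad ax,\qquad v-\frac{a'}{2a}|x|^2.
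\end{equation}

Finally, we state the classification mentioned in the introduction. It is used only to deduce Theorem \ref{thm:hom} from Theorem \ref{thm:pw}.

\begin{theorem}[{\cite[Theorem 1.1]{LMZ}}]\label{thm:LMZ}
For a locally conformally homogeneous Lorentzian manifold of dimension at least $3$, one of the following holds: the local conformal maps preserve a metric in the conformal class; the manifold is conformally flat; or it is locally conformal to a homogeneous plane wave.
\end{theorem}

\section{Conformal transformations of nowhere conformally flat manifolds}

In this section, $M$ is nowhere conformally flat. Our first aim is the following estimate.

\begin{proposition}\label{prop:main}
There are $c,C>0$ such that
$$|df|\geq c\qquad\text{and}\qquad|d\sigma_f|\leq C|df|$$
at every point, for every $f\in G$. For every divergent sequence, $\tau_k\to\infty$ and $\nu_k\to0$ uniformly on $M$.
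\end{proposition}

\subsection{Introductory lemmas}
The first lemma moves from a point where $\xi$ is very large to a point where it is bounded. It uses no assumption on the curvature.

\begin{lemma}\label{lem:move}
Let $f_k\in G$ and $x_k\in M$ be such that, at $x_k$,
$$|\xi_k|\to\infty,\qquad|A_k|=o(|\xi_k|),\qquad|A_k\xi_k^\sharp|\leq|\xi_k|.$$
Then, for large $k$, there are points $x_k'$ at which
$$|d\sigma_k|\leq C,\qquad|df_k|\leq C\,\frac{|A_k|+|A_k\xi_k^\sharp|}{|\xi_k|}.$$
\end{lemma}

\begin{proof}
We omit the index $k$. Each of the two sets $\{|w|=1,\ \pm Q(w)\geq\frac12\}$ is symmetric and spans $T_xM$. So there is a unit vector $w$ such that
$$\Delta(tw)=1+at+bt^2,\qquad a\geq c|\xi|,\qquad b\geq c|Q(\xi^\sharp)|,$$
with $c$ depending only on $n$. By (\ref{Mobius}),
$$F_x(tw)=\frac{t}{\Delta(tw)}Aw-\frac{t^2}{2\Delta(tw)}Q(w)A\xi^\sharp.$$
For $t\geq0$, the function $t/\Delta(tw)$ is at most $1/a$ and changes monotonicity at most once. The function $t^2/\Delta(tw)$ is increasing and at most $t/a$. Hence the path $F_x(tw)$, $0\leq t\leq\varepsilon$, has length at most
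$$2|A|/a+\varepsilon|A\xi^\sharp|/a\leq o(1)+\varepsilon/c.$$
Fix $\varepsilon$ small enough for Fact \ref{fact:dev} to apply, for large $k$, to both paths $tw$ and $F_x(tw)$. Let $x'$ be the endpoint of the path from $x$ with development $tw$, $0\leq t\leq\varepsilon$.

At $z=\varepsilon w$, we have $\Delta\geq c\varepsilon^2(|\xi|+|Q(\xi^\sharp)|)$ and $|d\Delta|\leq|\xi|+|Q(\xi^\sharp)|$. Therefore $d\log\Delta$ is bounded at $z$, and $|d_zF_x|\leq C(|A|+|A\xi^\sharp|)/|\xi|$. In (\ref{transport}), the maps $\Pi_\varepsilon$ and $\Pi'_\varepsilon$ stay in a compact set, and they send the bounded points $z$ and $F_x(z)$ to $0$. The chain rule then gives the required bounds for $F_{x'}$ at $0$, that is, for $f$ at $x'$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is $c>0$ such that $|d_xf|\geq c$ for all $f\in G$ and $x\in M$.
\end{lemma}

\begin{proof}
Suppose that $|A_k|\to0$ at points $x_k$. By Lemma \ref{lem:move}, after extracting and changing the points if necessary, we may assume that $\xi_k$ is bounded and that $x_k$ converges. By Lemma \ref{lem:rigid}, $\tau_k\to0$ on a ball. Since $\lambda^N\mu^b\leq\tau^N$ for $b\leq2$, formula (\ref{weights}) shows that $W=0$ on this ball, a contradiction.
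\end{proof}

\begin{lemma}\label{lem:nostable}
For every divergent sequence, $\min_M(|df_k|+|d\sigma_k|)\to\infty$.
\end{lemma}

\begin{proof}
Suppose that this minimum is bounded along a subsequence. After a diagonal extraction, we may assume that, for each ball $B$ of a countable basis, $\sup_B(|df_k|+|d\sigma_k|)$ is bounded or tends to infinity. Let $\Omega$ be the union of the balls of the first kind. By Lemma \ref{lem:rigid}(1), $\Omega$ is non-empty, and we may assume that $f_k\to\phi$ and $d\sigma_k\to\xi_\infty$ smoothly on compact subsets of $\Omega$. We will show that $\phi$ collapses a compact lightlike hypersurface to a point.

By Lemma \ref{lem:rigid}(2), $\lambda_k\to0$ on $\Omega$. Passing to the limit in (\ref{KAK}), we get at each $x\in\Omega$ adapted frames such that
$$d\phi(e_+)=\tau e'_+,\qquad\ker d\phi=e_-^\perp,$$
where $\tau\geq c$ by Lemma \ref{lem:lower}. In particular, $\phi$ has constant rank one. The factor $\lambda_k^N\mu_k^b=\lambda_k^{N-b}\tau_k^b$ in (\ref{weights}) tends to $0$ unless $N=b=2$. Since $\Omega$ is not conformally flat, $n\geq2$. Up to symmetries, the only components of $W_x$ that can be non-zero are
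\begin{equation}\label{typeN}
W_x(e_+,e_i,e_+,e_j)=\tau^2\,W_{\phi(x)}(e'_+,e'_i,e'_+,e'_j).
\end{equation}

Choose $x_0\in\Omega$ with $W_{x_0}\neq0$, and let $H$ be the connected component of $x_0$ in its $\phi$-fiber. It is a lightlike hypersurface, closed in $\Omega$. By the constant rank theorem, the line $\R e'_+=\mathrm{Im}\,d\phi$ is the same at all points of $H$. So (\ref{typeN}) shows that $|W|/\tau^2$ is a positive constant on $H$. Hence $\tau$ is bounded on $H$, and $|W|$ is bounded away from $0$ there.

We claim that $\xi_\infty$ is also bounded on $H$. Let $W^\sharp$ be the Weyl tensor of type $(1,3)$. It is $G$-invariant, so
$$f_k^*(\nabla W^\sharp)=\nabla W^\sharp+K_{\xi_k}\cdot W^\sharp.$$
The components of the left-hand side are $O(\lambda_k^3\mu_k^b)$ with $b\leq3$, hence $O(\tau_k^3)$. Thus $K_{\xi_\infty}\cdot W^\sharp$ is bounded on $H$. The unit Weyl tensors having only components of weight $2$ in some adapted frame form a compact set. So it is enough to check that $\xi\mapsto K_\xi\cdot W^\sharp$ is injective for each of them.

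Suppose that $K_\xi(w)\cdot W^\sharp=0$ for all $w$. Then each $K_\xi(w)$ preserves $\R e_-$, which is the only null line of vectors $z$ with $W(z,\cdot,\cdot,\cdot)=0$. Taking $w=e_1$ gives $\xi(e_-)=0$. Taking $w=e_+$ then gives $\xi^\sharp=ae_-$ for some $a\in\R$. Now $K_\xi(e_+)$ multiplies $e_+,e_i,e_-$ by $2a,a,0$ respectively, so $K_\xi(e_+)\cdot W^\sharp=-4aW^\sharp$. Hence $a=0$, and the claim follows.

Since $|d\phi|+|\xi_\infty|$ is bounded on $H$, Lemma \ref{lem:rigid}(1) shows that $\Omega$ contains a uniform neighborhood of $H$. Therefore $H$ is closed in $M$, hence compact. For large $k$, the compact lightlike hypersurface $f_k(H)$ lies in a small neighborhood of $\phi(x_0)$, on which there is a function with timelike gradient. At a maximum of this function on $f_k(H)$, the tangent hyperplane is spacelike. This is a contradiction.
\end{proof}

\subsection{Proof of items (1) and (2) of Theorem \ref{thm:gen}}

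\begin{proof}[Proof of Proposition \ref{prop:main}]
The lower bound is Lemma \ref{lem:lower}. Suppose that $|\xi_k|/|A_k|\to\infty$ for some pairs $(f_k,x_k)$. Replace $(f_k,x_k)$ by $(f_k^{-1},f_k(x_k))$ whenever this increases the ratio. By (\ref{inverse}), we then have $|A_k\xi_k^\sharp|\leq|\xi_k|$. By Lemma \ref{lem:lower}, $|\xi_k|\to\infty$, so $(f_k)$ is divergent. Lemma \ref{lem:move} now contradicts Lemma \ref{lem:nostable}. This proves that $|d\sigma_f|\leq C|df|$.

Together with Lemma \ref{lem:nostable}, this gives $\min\tau_k\to\infty$ for every divergent sequence. Applying this to $(f_k^{-1})$, we get $\max\nu_k\to0$.
\end{proof}

Item (1) is contained in the proposition. For item (2), let $Z$ be a conformal vector field, timelike at $x$. There is $c>0$ such that $|g(Z_x,e)|\geq c$ for all unit null vectors $e$ at $x$. If $f\in G$ preserves $Z$, then
$$c\,\tau\leq\tau\,|g(Z_x,e_-)|\leq|AZ_x|=|Z_{f(x)}|\leq\max|Z|.$$
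By item (1), the stabilizer of $Z$ is compact. It contains the flow of $Z$, and averaging $g$ over it gives an invariant metric in $[g]$.\qed

\subsection{Limit line fields}
Let $(f_k)$ be divergent. By Proposition \ref{prop:main}, $\mu_k^2=\tau_k/\nu_k\to\infty$ uniformly. So, for large $k$, the most contracted directions $L_k:=\R e_-$ form a smooth null line field on $M$. By (\ref{KAK}),
\begin{equation}\label{dist}
|df_k(w)|\geq\lambda_k\,\mathrm{dist}(w,L_k)\ \text{ for all }w,\qquad|df_k(w)|\leq\lambda_k|w|\ \text{ for }w\in L_k^\perp.
\end{equation}

\begin{lemma}\label{lem:limit}
A subsequence of $(L_k)$ converges uniformly to a continuous null line field, and $W$ is aligned with this field at every point.
\end{lemma}

\begin{proof}
\emph{Step 1: the derivative of $L_k$ along $L_k^\perp$ is uniformly bounded.} We omit the index $k$. Proposition \ref{prop:main}, applied to $f$ and to $f^{-1}$, gives
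$$|\xi|\leq C\tau,\qquad|\xi(e_-)|=|\xi'(Ae_-)|\leq\nu|\xi'|\leq C.$$
Let $w\in e_-^\perp$ be a unit vector, and denote by a dot the Riemannian covariant derivative along $w$. The Riemannian connection differs from $\nabla$ by a bounded tensor. So (\ref{ODE}) gives $\dot A=AU+U'A$, where $U=K_\xi(w)+O(1)$ and $|U'|\leq C|Aw|\leq C\lambda$. Differentiating $A^\top Ae_-=\nu^2e_-$ and pairing with $e_i$, we obtain
$$(\nu^2-\lambda^2)\langle\dot e_-,e_i\rangle=\lambda^2\langle Ue_-,e_i\rangle+\nu^2\langle e_-,Ue_i\rangle+O(\lambda\nu|U'|).$$
Since $K_\xi(w)e_-=\xi(w)e_-+\xi(e_-)w$, the first term on the right is $O(\lambda^2)$. Since $\tau\nu=\lambda^2$, the other two are $O(\lambda^2\nu)$. Hence $\langle\dot e_-,e_i\rangle$ is bounded. The remaining components of $\dot e_-$ are bounded because $e_-$ stays null and of norm one.

\smallskip
\emph{Step 2: the sequence $(L_k)$ is equicontinuous.} Otherwise, along a subsequence, there are $x_k,x'_k\to x$ with $L_k(x_k)\to L$ and $L_k(x'_k)\to L'\neq L$. Distinct null lines are not orthogonal. So there are coordinates $(y,t)\in\R^{n+1}\times\R$ centered at $x$, in which $L^\perp$ is horizontal and $L'$ is vertical. Take $r$ small, then $k$ large.

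By Step 1, $L_k$ stays close to $L$ along short curves from $x_k$ tangent to $L_k^\perp$. So the radii of the disc of radius $r$ centered at $y(x_k)$ lift to such curves. The lifts sweep out the graph of a continuous function on the disc, contained in $\{|t|\leq r/4\}$, and $L_k$ is close to $L$ on this graph. Step 1 also applies to the integral curve of $L_k$ through $x'_k$. Along it, $L_k$ stays close to $L'$, so this curve runs from $t=-r/2$ to $t=r/2$ while projecting into the disc. It therefore meets the graph, at a point where $L_k$ is close to both $L$ and $L'$. This is absurd. By the Arzel\`a--Ascoli theorem, a subsequence of $(L_k)$ converges uniformly.

\smallskip
\emph{Step 3: alignment.} Since $\int_M\lambda_k^{n+2}d\vol_g=\vol_g(M)$, every closed ball contains points $x_k$ at which $\lambda_k$ is bounded. By (\ref{weights}), the components of negative weight of $W_{x_k}$ tend to $0$. So alignment holds at some point of every closed ball. As it is a closed condition, it holds everywhere.
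\end{proof}

\subsection{Proof of item (3) of Theorem \ref{thm:gen}}
Suppose that $\chi:=\int\sigma_f\,dm\neq0$. We may assume that $m$ is ergodic and, replacing $f$ by $f^{-1}$ if necessary, that $\chi<0$. The sequences $(f^k)$ and $(f^{-k})$ are divergent. Let $L^s$ and $L^u$ be limit fields of subsequences of $(f^k)$ and $(f^{-k})$ respectively, given by Lemma \ref{lem:limit}. Below, $k$ runs over the subsequence defining $L^u$, and $L_k,\lambda_k,\nu_k$ refer to $f^{-k}$.

\smallskip
\emph{An invariant measure.} The field $L^u$ is $f$-invariant. Indeed, let $w_k\in L_k(x)$ be unit vectors. Since $f$ commutes with $f^{-k}$, we have $|df^{-k}(df(w_k))|\leq C\nu_k(x)=o(\lambda_k(f(x)))$, and invariance follows from (\ref{dist}).

Let $\rho$ be the norm of the components of weight $0$ of $W$, in a null frame with $e_-\in L^u$. By Paragraph \ref{ss:curv}, this is a well-defined continuous function on $M$, and
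\begin{equation}\label{rho}
\rho=e^{N\sigma_f}\,\rho\circ f.
\end{equation}
Therefore the finite measure $m_\rho:=\rho^{(n+2)/N}\vol_g$ is $f$-invariant.

\smallskip
\emph{A hypersurface on which $\rho$ vanishes.} By (\ref{KAK}), the Lyapunov exponents of $m$ are $\chi_+$, $\chi$ (repeated $n$ times) and $\chi_-=2\chi-\chi_+$. By Lemma \ref{lem:lower}, $\chi_+\geq0$, so $\chi_-<\chi<0\leq\chi_+$. We apply the theorem of Oseledets and the stable manifold theorem \cite{Ru}. For $m$-almost every $p$, they provide:
\begin{itemize}
\item a splitting $T_pM=E^+\oplus E^0\oplus E^-$, on whose factors $\frac1j\log|df^j(w)|$ tends to $\chi_+,\chi,\chi_-$ respectively, as $j\to\pm\infty$;
\item a $C^1$ hypersurface $\Sigma$ through $p$, tangent to $E^0\oplus E^-$, whose points have forward orbits exponentially asymptotic to that of $p$.
\end{itemize}
Fix such a point $p$, at which also $\frac1j\sigma_{f^j}(p)\to\chi$ as $j\to\pm\infty$. By (\ref{dist}), $L^s(p)=E^-$ and $L^u(p)=E^+$. For $z\in\Sigma$, the difference $\sigma_{f^j}(z)-\sigma_{f^j}(p)$ is bounded as $j\to+\infty$, so $\sigma_{f^j}(z)\to-\infty$. By (\ref{rho}), $\rho$ vanishes on $\Sigma$, and hence on all its iterates.

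\smallskip
\emph{Conclusion.} The line $L^u(p)$ is transverse to $\Sigma$. So $p$ has a neighborhood $\mathcal U$ on which $L^s\neq L^u$, and such that, for large $k$, every point of $\mathcal U$ is joined to $\Sigma$ by an integral curve of $L_k$ of length at most $1$. Thus $f^{-k}(\mathcal U)$ lies within distance $\max\nu_k$ of the zero set of $\rho$. It follows that
$$m_\rho(\mathcal U)=m_\rho(f^{-k}(\mathcal U))\longrightarrow0,$$
so $\rho=0$ on $\mathcal U$. At a point of $\mathcal U$, take a null frame with $e_-\in L^u$ and $e_+\in L^s$. The components of $W$ of non-zero weight vanish by alignment with $L^u$ and $L^s$, and those of weight $0$ vanish because $\rho=0$. So $\mathcal U$ is conformally flat, a contradiction.

We have shown that $\sigma_f$ has zero mean for every invariant measure. Hence its Birkhoff averages $\frac1j\sigma_{f^j}$ tend to $0$ uniformly. Finally, $\frac1j\sigma_{f^j}$ is the distortion of $f$ for the metric $\exp\big(\frac2j\sum_{i=0}^{j-1}\sigma_{f^i}\big)g$.\qed

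\subsection{An essential example of low regularity}

\begin{example}\label{ex}
Choose $a>1$ and a lattice of $\R^2$ invariant under $(x,y)\mapsto(x/a,ay)$, and let $\mathbb T^2$ be the quotient torus. On $\mathbb T^2\times(\R\smallsetminus\{0\})$, the map $f(x,y,s)=(x/a,ay,as)$ is an isometry of
$$g_*=s^2dx^2+s^{-2}dy^2-s^{-2}ds^2.$$
Set $\bar y=y-s$, $u=s^{-3}$, and $\bar x=x-1/s$, $w=s^3$. Then
$$s^{-2}g_*=dx^2+|u|^{4/3}d\bar y^2-\tfrac23\,d\bar y\,du,\qquad s^2g_*=dy^2+|w|^{4/3}d\bar x^2-\tfrac23\,d\bar x\,dw.$$
Glue two copies of $\mathbb T^2\times\R$, with coordinates $(x,\bar y,u)$ and $(\bar x,y,w)$, along $uw=1$ by these formulas. The result is a principal $\mathbb T^2$-bundle over a circle, hence a $3$-torus. The two expressions above are Lorentzian metrics on the whole of their charts, and a partition of unity combines them into a metric $g$ of class $C^{1,1/3}$.

In each chart, $g$ is conformal to the product of a line with a surface whose curvature is a non-zero multiple of $|u|^{-2/3}$, resp. $|w|^{-2/3}$. This curvature is nowhere locally constant, so $g$ is nowhere conformally flat. The map $f$ extends to a smooth conformal diffeomorphism, given in the charts by $(x/a,a\bar y,u/a^3)$ and $(\bar x/a,ay,a^3w)$. It fixes the origin of the first chart, where $f^*g=a^{-2}g$. So $f$ is essential. The dynamics of $f$ are of the same kind as in the partially hyperbolic example of \cite{RHU}.
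\end{example}

\section{Non-essentiality of the conformal groups}

In this section, $M$ satisfies the assumptions of Theorem \ref{thm:pw}. In particular, the results of Section 3 apply. We first attach two closed $1$-forms to $M$.

In a plane wave chart, $L:=\R\partial_v$ is the only null line in the kernel of $W$. For a tangent vector $z$, the endomorphism of $L^\perp/L$ induced by $W^\sharp(\cdot,z)z$ has norm $|S^0(u)|\,du(z)^2$. So the conformal structure determines $L$, and it determines the non-singular closed form $\omega:=|S^0|^{1/2}du$ up to sign. The elements of $G$ lift to the cover, of degree at most $2$, on which $\omega$ is globally defined. It is enough to prove Theorem \ref{thm:pw} for this cover, so we assume that $\omega$ is defined on $M$. We denote by $\F$ the foliation tangent to $\ker\omega=L^\perp$.

By (\ref{reparam}), $[g]$ contains near each point a plane wave metric with $du=\omega$. It is unique up to a constant factor. Indeed, if $\omega$ is parallel for $g_0$ and for $e^{2s}g_0$, then
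$$ds\otimes\omega+\omega\otimes ds=g_0(ds,\omega)\,g_0.$$
The left-hand side has rank at most $2$, so both sides vanish, and $ds=0$. On the universal cover $\widetilde M$, we thus obtain a metric $g_0=\ell^2g$, with $\ell>0$, which is locally a plane wave. The closed form $\theta:=d\log\ell$ descends to $M$. The lifts of any $f\in G$ are similarities of $g_0$, which means that
\begin{equation}\label{Lee}
d\sigma_f=\theta-f^*\theta.
\end{equation}

We will prove the following more precise form of Theorem \ref{thm:pw}.

\begin{theorem}\label{thm:precise}
Let $G_+$ be the subgroup of $G$, of index at most $2$, that preserves $\omega$.
\begin{itemize}
\item[i)] If $[\theta]\in\R[\omega]$ in $H^1(M,\R)$, then $G_+$ preserves a metric in $[g]$.
\item[ii)] If $[\theta]\notin\R[\omega]$, then $G$ is compact.
\end{itemize}
\end{theorem}

The second case does occur. Take $S$ constant and not scalar, remove the axis $\{x=0,\,v=0\}$ from the plane wave, and divide by $\delta_2$ and $u\mapsto u+1$.

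\subsection{The form $\theta$ along the leaves}
In this paragraph, we assume that $[\theta]\notin\R[\omega]$. Fix a vector field $Y$ with $\omega(Y)=1$. Adding a multiple of $\omega^\sharp$, we may assume that $Y$ is null. Its flow $Y^t$ preserves $\omega$. Paths are piecewise smooth.

\begin{lemma}\label{lem:escape}
There is $T>0$ such that, from every point of $M$, there are two paths tangent to $\F$, of length at most $T$, along which $\int\theta\geq1$ and $\int\theta\leq-1$ respectively.
\end{lemma}

\begin{proof}
We have $[\omega]\neq0$, since $\omega$ has no zeros. So the periods $(\int\omega,\int\theta)$ form a subgroup of $\R^2$ that spans $\R^2$, and which is therefore $C_0$-dense for some $C_0$. Choose two loops with $|\int\omega|\leq C_0$ and $\pm\int\theta\geq1+C_0\max|\theta(Y)|$. Conjugating by paths of bounded length, we get such loops $\alpha$, of bounded length, based at any point.

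Let $t(s)$ be the integral of $\omega$ along $\alpha|_{[0,s]}$. The path $s\mapsto Y^{-t(s)}(\alpha(s))$ is tangent to $\F$ and has bounded length. It is homotopic, with fixed endpoints, to $\alpha$ followed by an orbit segment of $\pm Y$ of duration at most $C_0$. Since $\theta$ is closed, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:unbounded}
The integrals of $\theta$ over the segments of integral curves of $L$ are not uniformly bounded.
\end{proposition}

\begin{proof}
Suppose that they are bounded. Let $V=\ell^{-2}\omega^\sharp$ be the $g_0$-dual of $\omega$ on $\widetilde M$. Along each of its orbits, $\log\ell$ is bounded, so its flow $V^t$ is complete. We will find a non-trivial deck transformation that almost translates along $V$, and then a point which it moves by less than the injectivity radius.

\smallskip
\emph{Step 1: the developing map.} Write $\omega=du$ on $\widetilde M$. The flow of $Y$ identifies $\widetilde M$ with $u^{-1}(0)\times\R$, so $u$ is onto and its levels are connected. Fix a $g_0$-parallel orthonormal frame of the flat bundle $L^\perp/L$. In this frame, the curvature of $g_0$ is constant along the levels of $u$. It thus defines a matrix $S(u)$, $u\in\R$, and a plane wave $X=(\R^{n+2},g_S)$. There are local isometries from $(\widetilde M,g_0)$ to $X$ that respect $u$ and the frames. Any two of them differ locally by an element of $\Heis$, because an isometry is determined by its $1$-jet. So they glue to a local isometry $D:\widetilde M\to X$.

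A deck transformation $\gamma$ adds a constant $\eta_\gamma$ to $u$, and acts on the frame by a matrix $B_\gamma\in\CO(n)$, whose ratio we denote by $|B_\gamma|$. Then $\ell\circ\gamma=|B_\gamma|\ell$, and $D\circ\gamma=\bar\gamma\circ D$, where
$$\bar\gamma=h_\gamma\circ m_\gamma,\qquad h_\gamma\in\Heis,\qquad m_\gamma(u,x,v)=(u+\eta_\gamma,\,B_\gamma x,\,|B_\gamma|^2v).$$

\smallskip
\emph{Step 2: recurrence.} Consider the quotient of $\widetilde M\times\CO(n)$ by the action $\gamma(q,B)=(\gamma q,B_\gamma B)$. The function $\log(\ell(q)/|B|)$ is well defined and proper on it. So the flow of $\omega^\sharp$, acting on the first factor, has relatively compact orbits in this quotient, and hence a recurrent point. This gives $p\in\widetilde M$, times $t_j\to\infty$ and deck transformations $\gamma_j$ such that
\begin{equation}\label{rec}
p_j:=\gamma_jV^{t_j}(p)\to p,\qquad B_{\gamma_j}\to I.
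\end{equation}
Note that $\gamma_jp=V^{-|B_{\gamma_j}|^2t_j}(p_j)$. We normalize the choices of Step 1 so that $u(p)=0$, $\ell(p)=1$, $D(p)=0$ and $dD(Y_p)=\partial_u$.

\smallskip
\emph{Step 3: uniform charts.} For $q\in u^{-1}(0)$, let $h_q\in\Heis$ be the element sending $(0,\partial_u)$ to $(D(q),dD(Y_q))$, and set
$$D_q:=\delta_{\ell(q)}^{-1}\circ h_q^{-1}\circ D.$$
This map sends $q$ to $0$, and pulls $g_S$ back to $(\ell/\ell(q))^2g$. Its differential at $q$ is a linear isometry sending $Y$ and $\omega^\sharp$ to $\partial_u$ and $\partial_v$. So this differential and its inverse are bounded independently of $q$. The differential of the distortion of $D_q$ is $\theta$, which is bounded too.

The proof of Lemma \ref{lem:rigid}(1) is local, and shows that the maps $D_q$ are uniformly bounded in $C^2$ on balls of a fixed radius around $q$. Hence there is a box $\mathcal B=\{|u|,|x|,|v|<r\}$ on which every $D_q$ has an inverse branch $\iota_q$ with $\iota_q(0)=q$. These branches are uniformly bi-Lipschitz and depend continuously on $q$. We take $r$ so small that each $\iota_q(\mathcal B)$ injects into $M$. Since $V$ is complete, the formula
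$$\iota_q(u,x,v)=V^{\ell(q)^2v}\big(\iota_q(u,x,0)\big)$$
extends $\iota_q$ to an inverse branch of $D_q$ on the cylinder $\mathcal C=\{|u|,|x|<r\}$.

\smallskip
\emph{Step 4: a path along which $\ell$ grows.} Concatenating the paths of Lemma \ref{lem:escape}, we get a unit speed path $(q_t)_{t\geq0}$ in $u^{-1}(0)$, with $q_0=p$, such that $\ell_t:=\ell(q_t)$ satisfies
$$\ell_s\leq Ce^{-(t-s)/T}\ell_t\qquad\text{for }s\leq t.$$
Write $h_t:=h_{q_t}$. The element $\delta_{\ell_s}^{-1}h_s^{-1}h_t\delta_{\ell_s}$ sends $(0,\partial_u)$ to $(D_{q_s}(q_t),dD_{q_s}(Y_{q_t}))$. By Step 3, it is bounded as long as $|t-s|$ is less than a fixed constant, and then $\|h_s^{-1}h_t\|\leq C\ell_s$. Since $h_0=1$, summing a geometric series gives $\|h_t\|\leq C\ell_t$. In other words, the elements
$$\kappa_t:=\delta_{\ell_t}^{-1}h_t\delta_{\ell_t}$$
stay in a compact subset $\mathcal K$ of $\Heis$.

\smallskip
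\emph{Step 5: the contradiction.} Let $\gamma=\gamma_j$, with $j$ large. By (\ref{rec}), we have $\gamma p=\iota_p(\eta_\gamma,a,b)$, where $\eta_\gamma$, $a$ and $B_\gamma-I$ are as small as we wish, and $b\neq0$. In particular, $\bar\gamma(0)=(\eta_\gamma,a,b)$, and $\gamma\neq1$. Consider
$$z_t:=D_{q_t}(\gamma q_t)=\kappa_t^{-1}\big(\delta_{\ell_t}^{-1}\bar\gamma\delta_{\ell_t}\big)\kappa_t(0).$$
If $\kappa_t$ acts on the coordinate $x$ by adding $\beta_t(u)$, the coordinates $u$ and $x$ of $z_t$ are
$$\eta_\gamma\qquad\text{and}\qquad B_\gamma\beta_t(0)+a/\ell_t-\beta_t(\eta_\gamma).$$
The set $\mathcal K$ is compact, $\ell_t$ is bounded away from $0$, and neither depends on $j$. So we can fix $j$ such that $z_t\in\mathcal C$ for all $t\geq0$, and such that $\kappa^{-1}m_\gamma\kappa(0)\in\frac12\mathcal B$ for all $\kappa\in\mathcal K$. As $t\to\infty$,
$$\delta_{\ell_t}^{-1}\bar\gamma\delta_{\ell_t}=\big(\delta_{\ell_t}^{-1}h_\gamma\delta_{\ell_t}\big)m_\gamma\longrightarrow m_\gamma,$$
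so $z_t\in\mathcal B$ for large $t$.

The paths $\gamma q_t$ and $\iota_{q_t}(z_t)$ agree at $t=0$ and have the same image under the local diffeomorphism $D$. Hence they agree for all $t$. For large $t$, both $q_t$ and $\gamma q_t$ then lie in $\iota_{q_t}(\mathcal B)$, which injects into $M$. So $\gamma=1$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:precise}}
Suppose first that $\theta=a\omega+d\psi$, with $a\in\R$. Replacing $g$ by $e^{2\psi}g$, we get $\theta=a\omega$. By (\ref{Lee}), every $f\in G_+$ then has constant distortion. This constant is $0$, since $f$ preserves the total volume. This proves i).

Suppose now that $[\theta]\notin\R[\omega]$. For any divergent sequence $(f_k)$, Proposition \ref{prop:main} gives
$$|\omega(e_-)|=|\omega(A_ke_-)|\leq C\nu_k\to0.$$
Since $L$ is the only null line in $\ker\omega$, it follows that $L_k\to L$ uniformly.

\smallskip
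\emph{The distortions of the elements of $G$ are uniformly bounded.} Since $\sigma_{f^{-1}}=-\sigma_f\circ f^{-1}$, it is enough to bound them from below. Suppose that $\min\sigma_k\to-\infty$ for some sequence $(f_k)$, which is then divergent. Let $x_k$ be a point where $\sigma_k$ is minimal. By Lemma \ref{lem:escape}, there is a unit speed path $\alpha_k$ from $x_k$, tangent to $\F$ and of length at most $T$, with $\int_{\alpha_k}\theta\leq-1$.

We deform it into a path $\zeta_k(s)=Y^{t_k(s)}(\alpha_k(s))$ tangent to $L_k^\perp$, with $t_k(0)=0$. This condition is a differential equation for $t_k$. Since $L_k^\perp\to\ker\omega$, its right-hand side tends to $0$ uniformly on $\{|t_k|\leq1\}$. So, for large $k$, the solution exists on the whole interval, $t_k\to0$ uniformly, and $\zeta_k$ has bounded speed.

By (\ref{Lee}) and (\ref{dist}), the derivative of $\sigma_k$ along $\zeta_k$ is $O(1+\lambda_k)$. As $\sigma_k(x_k)\to-\infty$, it follows that $\lambda_k\to0$ uniformly on $\zeta_k$. So the length of $f_k\circ\zeta_k$ tends to $0$. If $y_k$ is the endpoint of $\zeta_k$, then
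$$\sigma_k(y_k)-\sigma_k(x_k)=\int_{\zeta_k}\theta-\int_{f_k\circ\zeta_k}\theta\leq-1+o(1).$$
This contradicts the choice of $x_k$. Hence $|\sigma_f|\leq C_1$ for some $C_1$ and all $f\in G$.

\smallskip
\emph{The group $G$ is compact.} Otherwise, let $(f_k)$ be divergent, and let $\alpha$ be any segment of an integral curve of $L$. Since $L$ is smooth and $L_k\to L$ uniformly, $\alpha$ is the $C^1$ limit of segments $\alpha_k$ tangent to $L_k$. The length of $f_k\circ\alpha_k$ is $O(\max\nu_k)$, which tends to $0$. By (\ref{Lee}),
$$\Big|\int_{\alpha_k}\theta\Big|\leq2C_1+\Big|\int_{f_k\circ\alpha_k}\theta\Big|.$$
In the limit, $|\int_\alpha\theta|\leq2C_1$ for every $\alpha$. This contradicts Proposition \ref{prop:unbounded}.\qed

\begin{proof}[Proof of Theorem \ref{thm:pw}]
In case ii) of Theorem \ref{thm:precise}, average $g$ over the compact group $G$. In case i), average a $G_+$-invariant metric over the finite group $G/G_+$. In both cases, we get a $G$-invariant metric in $[g]$.
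\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Suppose that $G$ is essential and that $M$ is not conformally flat. By Theorem \ref{thm:LMZ}, $M$ is locally conformal to a plane wave. Plane waves of dimension $3$ are conformally flat, so $n\geq2$ and the Weyl tensor is non-zero at some point. By local homogeneity, it vanishes nowhere. Theorem \ref{thm:pw} then shows that $G$ is non-essential, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} D. V. Alekseevsky and A. S. Galaev. Conformally homogeneous Lorentzian spaces. arXiv:2407.03095.

\bibitem{CS} A. \v{C}ap and J. Slov\'ak. \emph{Parabolic geometries I: Background and general theory}. American Mathematical Society, 2009.

\bibitem{DG} G. D'Ambra and M. Gromov. Lectures on transformation groups: geometry and dynamics. \emph{Surveys in Differential Geometry}, 1:19--111, 1991.

\bibitem{DFMPZ} S. Dumitrescu, C. Frances, K. Melnick, V. Pecastaing, and A. Zeghib. A local Lorentzian Ferrand--Obata theorem for conformal vector fields. arXiv:2511.03713.

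\bibitem{Fr1} C. Frances. D\'eg\'en\'erescence locale des transformations conformes pseudo-riemanniennes. \emph{Ann. Inst. Fourier}, 62:1627--1669, 2012.

\bibitem{Fr2} C. Frances. About pseudo-Riemannian Lichnerowicz conjecture. \emph{Transform. Groups}, 20:1015--1022, 2015.

\bibitem{FM} C. Frances and K. Melnick. The Lorentzian Lichnerowicz conjecture for real-analytic, three-dimensional manifolds. arXiv:2108.07215.

\bibitem{Fried} D. Fried. Closed similarity manifolds. \emph{Comment. Math. Helv.}, 55:576--582, 1980.

\bibitem{Ko} S. Kobayashi. \emph{Transformation groups in differential geometry}. Springer, 1972.

\bibitem{LMZ} T. Leistner, L. Mehidi, and A. Zeghib. Locally conformally homogeneous Lorentzian spaces. arXiv:2602.02723.

\bibitem{Fe} J. Lelong-Ferrand. Transformations conformes et quasi-conformes des vari\'et\'es riemanniennes compactes. \emph{Acad. Roy. Belg. Cl. Sci. M\'em.}, 39, 1971.

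\bibitem{Me} L. Mehidi. Conformal quotients of plane waves, and Lichnerowicz conjecture in a locally homogeneous setting. arXiv:2503.08614.

\bibitem{MP} K. Melnick and V. Pecastaing. The conformal group of a compact simply connected Lorentzian manifold. \emph{J. Amer. Math. Soc.}, 35:81--122, 2022.

\bibitem{Ob} M. Obata. The conjectures on conformal transformations of Riemannian manifolds. \emph{J. Differential Geom.}, 6:247--258, 1971.

\bibitem{RHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, and R. Ures. A non-dynamically coherent example on $\mathbb T^3$. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 33:1023--1032, 2016.

\bibitem{Ru} D. Ruelle. Ergodic theory of differentiable dynamical systems. \emph{Publ. Math. IH\'ES}, 50:27--58, 1979.

\bibitem{Ze} A. Zeghib. Isometry groups and geodesic foliations of Lorentz manifolds. Part I: Foundations of Lorentz dynamics. \emph{Geom. Funct. Anal.}, 9:775--822, 1999.

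\end{thebibliography}

\end{document}
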